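\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\MBpat}{\mathrm{MB}_{\mathrm{pat}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Maker-Breaker games on countable structures and rainbow Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maker and Breaker alternately claim edges of the complete graph on a countable structure $M$, and Maker wants a clique that induces a copy of $M$. We characterize the winner whenever the vertices of $M$ can be duplicated, in particular for every $\omega$-categorical structure without algebraicity. Either Breaker wins by a pairing, or Maker wins against every fixed bias. Thus Maker wins exactly when a rainbow Ramsey theorem holds, and we show that this is decided by vertex colorings alone. For these structures, this answers a question of Bowler and Gut. It follows that Maker can preserve the Rado graph, the Henson graphs and the generic partial order. The proof rests on a complete solution of the vertex colored $K_{\aleph_0}$ game for an arbitrary family of target color sets. We also solve the problem of Bowler, Gut and Ortm\"uller on forests of infinite stars, and their more general problem on disjoint copies of a graph $H$ for a large class of graphs $H$.
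\end{abstract}

\maketitle

\section{Introduction}

Maker can build an infinite clique in the Maker-Breaker game on the edges of $K_{\aleph_0}$, and several recent papers ask how much prescribed structure this clique can carry. Bowler, Emde and Gut \cite{BEG} color the vertices so that each color class is infinite. With finitely many colors, Maker can use every color infinitely often. With infinitely many, she can use infinitely many of them infinitely often, but she cannot use them all. Bowler and Gut \cite{BG} show that on the vertex set $\mathbb Q$ she can claim a clique of order type $\mathbb Q$, though not one that is dense in $\mathbb Q$. Bowler, Gut and Ortm\"uller \cite{BGO} introduce the \emph{pattern preserving game} $\MBpat(G_1,\dots,G_k)$, in which graphs $G_1,\dots,G_k$ are drawn on the board and the clique has to induce a copy of the entire pattern. They prove that Maker wins for disjoint unions of growing finite stars or cliques.

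These results treat particular targets, each with its own strategy. Two general questions lie behind them. Which patterns can Maker preserve \cite{BGO}? Does she win whenever the corresponding Ramsey theorem is true \cite[Question 1.1]{BG}? We answer both for a wide class of structures.

Let $M$ be a relational structure on a countably infinite set $V$, and let $N$ be a structure in the same language. The game $\MB(M,N)$ is played on the complete graph $B$ on $V$. Maker wins if she claims a clique whose vertex set induces a copy of $N$ in $M$. We write $\MB(M)$ for $\MB(M,M)$, so that $\MBpat(G_1,\dots,G_k)$ is $\MB(M)$ for $M=(V;E(G_1),\dots,E(G_k))$. In the \emph{$b$-biased} game, Breaker may claim up to $b$ edges per turn.

Call $M$ \emph{inflatable} if there are pairwise disjoint nonempty sets $V_x\subseteq V$ for $x\in V$, all but at most one of them infinite, such that every map $e$ with $e(x)\in V_x$ for all $x$ is an embedding of $M$ into itself. The infinite star $S_{\aleph_0}$ is inflatable. So is every $\omega$-categorical structure without algebraicity (Lemma~\ref{lem:inflate}), and hence the limit of every strong amalgamation class in a finite relational language. The following is our main result on structures.

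\begin{theorem}\label{thm:structures}
Let $M$ be inflatable. For every $N$, the following are equivalent.
\begin{enumerate}
\item Maker has a winning strategy in $\MB(M,N)$.
\item Maker has a winning strategy in the $b$-biased game $\MB(M,N)$ for every $b\in\N$.
\item For every coloring of $E(B)$ that uses each color at most twice, some copy of $N$ spans no two edges of the same color.
\item For every sequence of vertex colorings $\chi_1,\chi_2,\ldots\colon V\to\N$, there is a copy $F$ of $N$ with $\chi_j(F)\neq\N$ for all $j$.
\end{enumerate}
If these conditions fail, Breaker has a winning pairing.
\end{theorem}

Bowler and Gut observed that the Ramsey property is not necessary for Maker to win. By Theorem~\ref{thm:structures}, the exact counterpart of the game is the \emph{rainbow} Ramsey property (iii), which Dobrinen, Laflamme and Sauer \cite{DLS} proved for the Rado graph and related structures. Even a very weak form of the ordinary Ramsey property is sufficient.

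\begin{corollary}\label{cor:ramsey}
Let $M$ be inflatable. Suppose that, for some $m\ge2$, every $m$-coloring of $E(B)$ omits a color on the edges spanned by some copy of $N$. Then Maker wins $\MB(M,N)$ against every bias. In particular, she wins $\MB(M)$ if $M$ is the Rado graph, a Henson graph, the generic partial order, or the limit of a finitely constrained free amalgamation class in a finite binary language.
\end{corollary}

The case $m=2$ answers the question of Bowler and Gut for cliques in inflatable structures. For homogeneous structures, the colorings in (iv) can be tested one at a time, and no finiteness assumption is needed.

\begin{theorem}\label{thm:homogeneous}
Let $M$ be homogeneous and without algebraicity. Maker wins $\MB(M)$ if and only if for every finite $S\subseteq V$ and every $\chi\colon V\to\N$ there is an embedding $e\colon M\to M$ that fixes $S$ pointwise and satisfies $\chi(e(V))\ne\N$.
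\end{theorem}

This condition can fail already for a pattern of three graphs (Proposition~\ref{prop:example}).

Let $G_H$ be the disjoint union of $\aleph_0$ copies of a graph $H$. Problem 7.4 of \cite{BGO} asks for which $k$ and $H$ Maker can preserve $k$ disjoint copies of $G_H$. Problem 7.5 singles out $H=S_{\aleph_0}$, which is left open there for every $k$. Although $G_H$ need not be inflatable when $H$ is, our method decides the game.

\begin{theorem}\label{thm:GH}
Let $H$ be a connected inflatable graph, let $k\in\N$, and let $G_1,\dots,G_k\subseteq B$ be vertex disjoint copies of $G_H$. Maker wins $\MBpat(G_1,\dots,G_k)$ if and only if she wins $\MB(H)$ and at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $H$ has an induced subgraph isomorphic to $H\sqcup H$.
\item There is $t\in\N$ such that every finite coloring of $V(H)$ takes at most $t$ values on some induced copy of $H$.
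\end{enumerate}
In that case she wins against every bias. Otherwise Breaker has a winning pairing.
\end{theorem}

Condition (b) says that vertices have finite big Ramsey degree in $H$. Note that the winner does not depend on $k$.

\begin{corollary}\label{cor:stars}
For every $k$, Maker wins $\MBpat(G_1,\dots,G_k)$ if $G_1,\dots,G_k$ are vertex disjoint copies of $G_{S_{\aleph_0}}$.
\end{corollary}

Theorem~\ref{thm:structures} comes from a solution of the vertex colored game of \cite{BEG} for all targets at once. Let $\pi\colon V\to C$ be a coloring whose classes are all infinite, except that one class may be a single vertex. Let $\F$ be any family of subsets of $C$. Maker wins $\MB(\pi,\F)$ if she claims a clique $K$ with $\pi(K)\in\F$.

As in the thin set theorem, a set $F\subseteq C$ is \emph{thin} for a map $\chi\colon C\to\N$ if $\chi(F)\neq\N$. It is thin for a set of such maps if it is thin for each of them. We call $\F$ \emph{large} if for every countable set $X$ of maps $C\to\N$ some member of $\F$ is thin for $X$. Otherwise $\F$ is \emph{small}.

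\begin{theorem}\label{thm:main}
For every $\pi$ as above and every $b\in\N$, Maker has one strategy that wins the $b$-biased game $\MB(\pi,\F)$ for all large families $\F$ simultaneously. Her clique can be chosen to contain infinitely many vertices of each infinite class that it meets. If $\F$ is small, Breaker has a winning pairing in $\MB(\pi,\F)$.
\end{theorem}

In particular, these games are determined without any definability assumption on $\F$.

Several ingredients come from the earlier papers. Breaker's pairing extends the one in \cite{BEG}. The observation that Breaker can separate a color class from only boundedly many candidates for the next vertex of the clique underlies the balanced strategies in \cite{BEG,BG}. Joining the center of a star to a subtree, and its leaves to paths in that subtree, is an idea of \cite{BGO}. The new step is to record all the damage done by Breaker during a play in countably many vertex colorings, and then to choose a target that is thin for them.

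\section{Definitions and Notation}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[k]=\{1,\dots,k\}$. Every game lasts $\omega$ rounds and Maker starts. A player \emph{wins} a game if she or he has a winning strategy. Cliques and copies are identified with their vertex sets, and copies are always induced.

A vertex is \emph{fresh} while it lies on no claimed edge. A vertex $y$ is \emph{joined} to a set or sequence of vertices if Maker owns the edge $yv$ for each of its members $v$. In particular, $y$ is then not a member. A \emph{winning pairing} is a family of disjoint pairs of edges such that every clique that would win for Maker spans both edges of some pair. Breaker then wins by answering each edge with its partner.

Languages are countable and relational. A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{without algebraicity} if the pointwise stabilizer of each finite set $S$ has only infinite orbits outside $S$. It is \emph{$\omega$-categorical} if it is the only countable model of its theory up to isomorphism. By the Ryll-Nardzewski theorem, this holds exactly when its automorphism group has finitely many orbits on $n$-tuples for each $n$. See \cite{Hodges} for these notions and for Fra\"iss\'e limits.

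For a finite sequence $p$ of vertices, $|p|$ is its length and $pv$ is the sequence obtained by appending $v$. Repeated entries are allowed. A \emph{tree} is a nonempty set of finite sequences that is closed under taking initial segments. The \emph{children} of $p$ in a tree are its members of the form $pv$, and a \emph{leaf} is a member without children.

\begin{definition}
Let $f\colon\N_0\to\N_0$. An \emph{$f$-plan} is a finite tree in which every $p$ that is not a leaf has exactly $f(|p|)+1$ children. A tree $Z$ is \emph{$f$-full} if for each $p\in Z$ there are at most $f(|p|)$ vertices $v\in V$ with $pv\notin Z$.
\end{definition}

\begin{definition}
A \emph{pool} is a pair $(L,A)$ of disjoint subsets of $V$ such that $L$ is infinite and $|A|\le1$.
\end{definition}

\section{Preliminaries}

Plans and full trees are dual to each other.

\begin{lemma}\label{lem:dual}
A tree $D$ contains an $f$-full tree if and only if it contains a leaf of every $f$-plan.
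\end{lemma}

\begin{proof}
Let $Z\subseteq D$ be $f$-full and let $P$ be an $f$-plan. If $p\in P\cap Z$ is not a leaf of $P$, one of its $f(|p|)+1$ children in $P$ belongs to $Z$. Starting from the empty sequence, we thus reach a leaf of $P$ inside $Z$.

For the converse, let the set of \emph{bad} sequences be the smallest set that contains all sequences outside $D$, and contains $p$ whenever it contains $pv$ for $f(|p|)+1$ vertices $v$. Each bad sequence is obtained by finitely many applications of these rules. A derivation for the empty sequence would be an $f$-plan with no leaf in $D$, so the empty sequence is not bad. The sequences without a bad initial segment now form an $f$-full tree contained in $D$.
\end{proof}

The next lemma is how thinness will be used. If each color forbids boundedly many candidates, then a thin set of colors, even an infinite one, leaves infinitely many candidates.

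\begin{lemma}\label{lem:thin}
Let $W$ be countably infinite, let $m\in\N$, and let $g$ assign to each $c\in C$ a subset of $W$ of size at most $m$. There is a countable set $X_g$ of maps $C\to\N$ with the following property. If $F$ is a union of finitely many sets, each thin for $X_g$, then $W\setminus\bigcup_{c\in F}g(c)$ is infinite.
\end{lemma}

\begin{proof}
Choose maps $g_1,\dots,g_m\colon C\to W$ with $g(c)\subseteq\{g_1(c),\dots,g_m(c)\}$. Choose infinite sets $W_\tau$, indexed by the finite sequences $\tau$ of positive integers, such that $W_\emptyset=W$ and the sets $W_{\tau i}$ with $i\in\N$ partition $W_\tau$. Let $X_g$ consist of the maps
\[
\chi_{\tau,\ell}(c)=
\begin{cases}
i&\text{if }g_\ell(c)\in W_{\tau i},\\
1&\text{if }g_\ell(c)\notin W_\tau,
\end{cases}
\]
for all $\tau$ and all $\ell\in[m]$. If $F'$ is thin for $X_g$, then for all $\tau$ and $\ell$ there is an $i$ with $g_\ell(F')\cap W_{\tau i}=\emptyset$.

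Now let $F=F_1\cup\dots\cup F_n$ with each $F_j$ thin for $X_g$. Begin with $\tau=\emptyset$, and for each pair $(j,\ell)\in[n]\times[m]$ in turn extend $\tau$ by one entry so that $W_\tau$ avoids $g_\ell(F_j)$. The final set $W_\tau$ is infinite and avoids $g(c)$ for all $c\in F$.
\end{proof}

The duplication of points in the following lemma is a standard device. Compare its use by Ackerman, Freer and Patel \cite{AFP}.

\begin{lemma}\label{lem:inflate}
Every $\omega$-categorical structure $M$ without algebraicity is inflatable.
\end{lemma}

\begin{proof}
Let $S\subseteq V$ be finite. Consider families $(Y_x)_{x\in S}$ of disjoint nonempty finite sets such that every map $e$ on $S$ with $e(x)\in Y_x$ extends to an automorphism. The sets $Y_x=\{x\}$ form such a family. Given one, with union $Y$, and given $y\in Y_x$, there is an automorphism that fixes $Y\setminus\{y\}$ pointwise and sends $y$ to some $y'\notin Y$. Adding $y'$ to $Y_x$ therefore gives another such family. So all the sets $Y_x$ can be made arbitrarily large.

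By compactness and the L\"owenheim--Skolem theorem, some countable model of the theory of $M$ contains distinct elements $z_{x,i}$, for $x\in V$ and $i\in\N$, such that every map of the form $x\mapsto z_{x,i(x)}$ is an embedding of $M$. This model is isomorphic to $M$.
\end{proof}

\section{Maker's universal strategy and Breaker's pairing}

Fix the bias $b$. For $f\colon\N_0\to\N_0$, put
\[
n_f(d)=\sum_{i=0}^{d}\prod_{j=0}^{i}\bigl(f(j)+1\bigr),
\qquad
f^+(d)=f(d)+b\bigl(1+n_f(d)\bigr).
\]
An $f$-plan has at most $n_f(d)$ nonempty members of length at most $d+1$. When $f$ is the zero function we write $f_0$ for $f^+$, so $f_0(d)=b(d+2)$.

\begin{lemma}\label{lem:strategy}
Let $\mathcal P$ be a nonempty countable set of pools and let $\Phi$ be a finite set of functions $\N_0\to\N_0$ containing the zero function. Maker has a strategy in the $b$-biased game such that, at the end of every play, each $(L,A)\in\mathcal P$ has the following properties.
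\begin{enumerate}
\item For every $f\in\Phi$ and every $f^+$-plan $P$ there is an $f$-plan $P'\subseteq P$, whose leaves are leaves of $P$, such that infinitely many vertices of $L$ are joined to $A$ and to all members of $P'$.
\item There is an $f_0$-full tree $Z(L,A)$ such that for each $p\in Z(L,A)$ infinitely many vertices of $L$ are joined to $A$ and to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{task} consists of a pool $(L,A)\in\mathcal P$, a function $f\in\Phi$ and an $f^+$-plan $P$. There are countably many tasks. Maker works through a list in which each occurs infinitely often.

To carry out a task, she selects a fresh vertex $y\in L$ that was not selected before and occurs in no member of $P$. If $A\neq\emptyset$, she first claims the edge from $y$ to $A$. She then builds a tree $P'\subseteq P$ level by level, starting from the empty sequence. For each $p\in P'$ of length $d$ that is not a leaf of $P$, she adds $f(d)+1$ children $pv\in P$ to $P'$, one at a time. Each time she chooses $v$ so that Breaker does not own $yv$, and she claims $yv$ unless she owns it already.

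Such a choice is always possible. Maker has made at most $1+n_f(d)$ moves in the current task, so Breaker owns at most $b(1+n_f(d))$ edges at $y$. At most $f(d)$ children of $p$ have already been added, and $p$ has $f^+(d)+1$ children in $P$. Thus each task ends after finitely many moves with an $f$-plan $P'$ whose leaves are leaves of $P$. Since $P$ is finite, the same $P'$ arises infinitely often. This proves (i).

Let $D$ be the tree of all $p$ such that infinitely many vertices of $L$ are joined to $A$ and to $p$. By (i) for the zero function, $D$ contains a leaf of every $f_0$-plan. Lemma~\ref{lem:dual} gives (ii).
\end{proof}

On Breaker's side we need no assumption on the structure of the board.

\begin{lemma}\label{lem:breaker}
Let $\mathcal K$ be a small family of subsets of $V$.
\begin{enumerate}
\item There are disjoint pairs of edges such that each $K\in\mathcal K$ spans both edges of some pair.
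\item There is a coloring $E(B)\to\N$ such that each $K\in\mathcal K$ spans edges of all colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V$ with $\N$. Take a countable set of maps for which no member of $\mathcal K$ is thin, and list it as $\chi_1,\chi_2,\dots$ with each map repeated infinitely often. For each $j$, let $\varphi_j$ map $\N$ to the $j^2$-element subsets of $V$, attaining every such subset infinitely often.

For each $y\in V$, choose successively pairwise disjoint sets
\[
S_j(y)\subseteq\varphi_j(\chi_j(y))\quad\text{with}\quad |S_j(y)|=j\qquad(j\in\N).
\]
This is possible because $1+\dots+j\le j^2$. Whenever $y>\max S_j(y)$, take the star with center $y$ and leaf set $S_j(y)$. These stars are edge disjoint, since the center is the larger end of each edge and stars with the same center have disjoint leaf sets.

Every $K\in\mathcal K$ spans arbitrarily large stars of this family. Indeed, $\chi_j(K)=\N$ for arbitrarily large $j$. Fix such a $j$ and a set $S\subseteq K$ of size $j^2$. Infinitely many $y\in K$ satisfy $\varphi_j(\chi_j(y))=S$. Any such $y>\max S$ is the center of a star of the family with $j$ leaves, all in $K$.

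For (i), pair two edges in each star that has at least two. For (ii), color the edges of each star having $j$ edges by $1,\dots,j$, and color all remaining edges arbitrarily.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structures}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\F$ is small, so is $\{K\subseteq V:\pi(K)\in\F\}$, as one sees by composing the witnessing maps with $\pi$. Lemma~\ref{lem:breaker}(i) then gives a winning pairing.

We turn to Maker. Let $C'$ be the set of colors with an infinite class. Let $A$ be the exceptional class if there is one, and let $A=\emptyset$ otherwise. Maker follows Lemma~\ref{lem:strategy} with $\Phi=\{0\}$ and the pools $(\pi^{-1}(c),A)$ for $c\in C'$. This strategy does not refer to $\F$. Consider a completed play, and write $Z_c=Z(\pi^{-1}(c),A)$.

For $c\in C'$ and $p\in Z_c$, let $W(p,c)$ be the infinite set of vertices of color $c$ that are joined to $A$ and to $p$. For $c'\in C$, define
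\[
g_{p,c}(c')=
\begin{cases}
\{v\in W(p,c):pv\notin Z_{c'}\}&\text{if }c'\in C'\text{ and }p\in Z_{c'},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
These sets have size at most $f_0(|p|)$, a bound that does not depend on $c'$. So Lemma~\ref{lem:thin} applies to each $g_{p,c}$. There are countably many pairs $(p,c)$, and hence the union $X$ of all the sets $X_{g_{p,c}}$ is countable.

Now let $\F$ be large, and choose $F\in\F$ thin for $X$. If $F\cap C'=\emptyset$, a subset of $A$ is a winning clique. Otherwise, list $F\cap C'$ as $c_0,c_1,\dots$ with every element repeated infinitely often. We construct sequences
\[
p_n\in\bigcap_{c\in F\cap C'}Z_c\qquad(n\in\N_0),
\]
starting from the empty sequence. Given $p_n$, Lemma~\ref{lem:thin} provides a vertex $v_n\in W(p_n,c_n)$ outside $\bigcup_{c\in F}g_{p_n,c_n}(c)$. Then $p_{n+1}=p_nv_n$ again belongs to $Z_c$ for every $c\in F\cap C'$.

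Each $v_n$ has color $c_n$ and is joined to $A$ and to $v_0,\dots,v_{n-1}$. Therefore $\{v_0,v_1,\dots\}$, together with $A$ if its color lies in $F$, is a clique as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structures}]
Let $\F$ be the family of copies of $N$ in $M$. Condition (iv) says that $\F$ is large. Condition (iii) says that there is no winning pairing, the pairs being the color classes of size two. Hence (ii) implies (i), (i) implies (iii), and (iii) implies (iv) by Lemma~\ref{lem:breaker}(i).

Assume (iv), and let $(V_x)_{x\in V}$ witness that $M$ is inflatable. If one of these sets is finite, shrink it to a single vertex. Maker plays on $\bigcup_xV_x$, where the vertices of $V_x$ have color $x$. By Theorem~\ref{thm:main}, against any bias she obtains, for some $F\in\F$, a clique with exactly one vertex in $V_x$ for each $x\in F$ and no other vertices. This clique is the image of $F$ under an embedding of $M$, so it is a copy of $N$. Thus (ii) holds.
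\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ramsey}]
Suppose that the copies of $N$ form a small family. Take the coloring from Lemma~\ref{lem:breaker}(ii) and merge the colors $m,m+1,\dots$ into one. The resulting $m$-coloring contradicts the hypothesis. So Theorem~\ref{thm:structures} applies.

The listed structures are inflatable by Lemma~\ref{lem:inflate}. Each has finite big Ramsey degrees: for every finite substructure $A$ there is $t_A$ such that every finite coloring of the copies of $A$ takes at most $t_A$ values inside some copy of $M$. This is due to Sauer \cite{SauerRado}, Dobrinen \cite{Dobrinen}, Hubi\v{c}ka \cite{Hubicka} and Zucker \cite{Zucker}, respectively. Applying it successively to the finitely many two-element substructures $A$ gives the hypothesis with $m=1+\sum_At_A$.
\end{proof}

\begin{remark}
Some hypothesis on $M$ is needed in Theorem~\ref{thm:structures}. Let $M$ consist of $n$ disjoint infinite stars, and $N$ of two. For large $n$, Maker wins the unbiased game by \cite[Theorem 1.3]{BGO}. Breaker wins with bias $n$: when Maker joins a leaf to a center, he claims all other edges from that leaf to centers.
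\end{remark}

\section{Proof of Theorem \ref{thm:GH}}

Let $\mathcal H$ be the family of copies of $H$ in $H$. By Theorem~\ref{thm:structures}, Maker wins $\MB(H)$ exactly when $\mathcal H$ is large. We start with Breaker.

\begin{lemma}
If $\mathcal H$ is small, or if both (a) and (b) fail, then Breaker has a winning pairing in $\MBpat(G_1,\dots,G_k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:breaker}, it suffices to show that the winning cliques form a small family. Each of them contains infinitely many disjoint and mutually nonadjacent copies of $H$ in $G_1$. As $H$ is connected, each copy lies in one component of $G_1$.

If $\mathcal H$ is small, transfer each witnessing map to each component of $G_1$, with value $1$ outside that component. No winning clique is thin for this countable set of maps.

Suppose that (a) and (b) fail. Since (a) fails, every winning clique contains copies of $H$ in infinitely many components of $G_1$. Since (b) fails, for each $m$ some finite coloring of $V(H)$ takes at least $m$ values on every copy of $H$. Pass to a copy $H'$ on which it takes as few values as possible. Every copy of $H$ inside $H'$ receives all these values. Merging colors and identifying $H'$ with $H$, we obtain a map $\psi_m\colon V(H)\to[m]$ that is surjective on every copy of $H$. Color the $m$th component of $G_1$ by $\psi_m$, and all vertices outside $G_1$ by $1$. Every winning clique receives all colors in $\N$.
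\end{proof}

For Maker it is enough to claim a clique that contains, for each $i\in[k]$, infinitely many disjoint and mutually nonadjacent copies of $H$ in $G_i$. Every second copy can then represent a component of $G_i$. Single vertices from distinct unused copies represent the vertices of $B$ that lie in no $G_i$, if there are any.

\begin{lemma}
If $\mathcal H$ is large and (a) holds, then Maker wins against every bias.
\end{lemma}

\begin{proof}
Iterating (a) shows that $H$ contains a copy of $G_H$, so one copy of $H$ in each $G_i$ suffices. By (a), any given vertex of $H$ is avoided by some copy of $H$. Restricting an inflation to such a copy, we may assume that all its sets are infinite.

Inflate one component of each $G_i$. This gives disjoint infinite classes indexed by $C=[k]\times V(H)$. By Theorem~\ref{thm:main}, it remains to show that the sets $\bigcup_{i\in[k]}\{i\}\times F_i$ with $F_i\in\mathcal H$ form a large family. Let $X$ be a countable set of maps $C\to\N$. For each $\chi\in X$, apply Lemma~\ref{lem:thin} with $W=\N$ and $g(c)=\{\chi(c)\}$, and let $X'$ be the union of the resulting sets $X_g$. Since $\mathcal H$ is large, we can choose each $F_i$ so that $\{i\}\times F_i$ is thin for $X'$. The union of these $k$ sets is then thin for $X$.
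\end{proof}

In the remaining case, each component may have a vertex that cannot be duplicated, such as the center of a star. Maker needs infinitely many of these vertices in her clique.

\begin{lemma}
If $\mathcal H$ is large and (b) holds, then Maker wins against every bias.
\end{lemma}

\begin{proof}
Fix $b$, fix $t$ as in (b), and fix an inflation of $H$ whose exceptional set, if there is one, is a single vertex. Let $I\subseteq V(H)$ be the set of indices of its infinite sets. Transfer the inflation to all components of the graphs $G_i$.

We give components \emph{roots}. If there is an exceptional set, the root of a component is the vertex in its exceptional set. Otherwise, we use only every second component of each $G_i$, and assign to these components distinct roots taken from the unused ones. Let $R_i$ be the infinite set of roots for $G_i$, and let $R=\bigcup_iR_i$. For $u\in R$ and $x\in I$, let $V_{u,x}$ be the set with index $x$ in the component whose root is $u$. These sets contain no roots. For $F\in\mathcal H$, any set that contains $u$ and meets $V_{u,x}$ for every $x\in F\cap I$ contains a copy of $H$ in that component.

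Put $f_1=tf_0$. Maker follows Lemma~\ref{lem:strategy} with $\Phi=\{0,f_1\}$ and the pools $(V_{u,x},\{u\})$ and $(R_i,\emptyset)$. Consider a completed play and write $Z_{u,x}=Z(V_{u,x},\{u\})$.

\medskip\noindent\emph{Step 1: a full tree for each component.}
For $u\in R$, let $D_u$ be the tree of all $p$ that have a \emph{witness}, by which we mean a set $F\in\mathcal H$ with $p\in Z_{u,x}$ for all $x\in F\cap I$. We claim that $D_u$ is $f_1$-full.

Let $p\in D_u$ have witness $F$, and let $Q$ be any set of $tf_0(|p|)+1$ vertices. Color $x\in F\cap I$ by the set $\{v\in Q:pv\notin Z_{u,x}\}$, and color a vertex of $F\setminus I$ by $\emptyset$. This is a finite coloring whose colors are sets of size at most $f_0(|p|)$. By (b), some copy $F'\subseteq F$ of $H$ receives at most $t$ colors. Some $v\in Q$ belongs to none of them, and $F'$ is a witness for $pv$. As $Q$ was arbitrary, the claim follows.

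\medskip\noindent\emph{Step 2: a full tree for each $R_i$.}
Let
\[
W(p,i)=\{u\in R_i: u\text{ is joined to }p\text{ and }p\in D_u\}.
\]
The sequences $p$ for which $W(p,i)$ is infinite form a tree $E_i$. Let $P$ be an $f_1^+$-plan, and take $P'$ from Lemma~\ref{lem:strategy}(i) for the pool $(R_i,\emptyset)$. Infinitely many $u\in R_i$ are joined to all members of $P'$. For each of them, $D_u$ contains a leaf of $P'$ by Step 1 and Lemma~\ref{lem:dual}. The same leaf occurs for infinitely many $u$, so $E_i$ contains a leaf of $P$. By Lemma~\ref{lem:dual}, $E_i$ contains an $f_1^+$-full tree $Z_i$.

\medskip\noindent\emph{Step 3: the colorings.}
Let $C=R\times I$. Call $p$ \emph{good} for $(u,x)\in C$ if the sequence obtained from $p$ by deleting all occurrences of $u$ belongs to $Z_{u,x}$. In that case the set
\[
W(p,u,x)=\{v\in V_{u,x}:v\text{ is joined to }u\text{ and to }p\}
\]
is infinite. Moreover, since $f_0$ is increasing, $pv$ is good for $(u,x)$ for all but at most $f_0(|p|)$ vertices $v$.

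For each $p$ and each infinite set $W$ of the form $W(p,i)$ or $W(p,u,x)$, define $g_{p,W}$ on $C$ by
\[
g_{p,W}(c)=
\begin{cases}
\{v\in W:pv\text{ is not good for }c\}&\text{if $p$ is good for $c$},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Let $X$ be the union of the sets $X_{g_{p,W}}$ from Lemma~\ref{lem:thin}. It is countable.

\medskip\noindent\emph{Step 4: the clique.}
We extend a sequence $p$ one vertex at a time, starting from the empty sequence. When a root $u$ is appended, we fix a set $F_u\in\mathcal H$ once and for all, and put $T_u=\{u\}\times(F_u\cap I)$. We maintain the following.
\begin{enumerate}
\item Each entry of $p$ is joined to the earlier entries, and $p\in Z_i$ for all $i\in[k]$.
\item For each root $u$ in $p$, the set $T_u$ is thin for $X$ and $p$ is good for all elements of $T_u$.
\end{enumerate}

Let $W$ be $W(p,i)$ for some $i\in[k]$, or $W(p,u,x)$ for some root $u$ in $p$ and some $(u,x)\in T_u$. Then $W$ is infinite. We show that $p$ can be extended by a vertex of $W$. Apply Lemma~\ref{lem:thin} to $g_{p,W}$ and the union of the finitely many sets $T_u$ fixed so far. It gives infinitely many $v\in W$ such that $pv$ is good for all elements of this union. All but finitely many of them satisfy $pv\in Z_1\cap\dots\cap Z_k$. Choose such a $v$.

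If $v$ is not a root, then $pv$ satisfies (i) and (ii). If $v$ is a root, then $W=W(p,i)$ for some $i$, so $p\in D_v$, say with witness $F$. The copies of $H$ inside $F$ form a large family, since $F$ is a copy of $H$. Hence there is a copy $F_v\subseteq F$ for which $T_v$ is thin for $X$. Deleting $v$ from $pv$ leaves $p$, so $pv$ is good for all elements of $T_v$. Again (i) and (ii) hold.

We can therefore schedule the steps so that each $i\in[k]$ is treated infinitely often and each element of each $T_u$ is treated at least once. The entries of the resulting infinite sequence form a clique claimed by Maker. For each $i$, it contains copies of $H$ in infinitely many components of $G_i$.
\end{proof}

The three lemmas prove Theorem~\ref{thm:GH}.

\begin{proof}[Proof of Corollary \ref{cor:stars}]
The star $S_{\aleph_0}$ is inflatable: keep the center and split the leaves into infinitely many infinite sets. It satisfies (b) with $t=2$. By Ramsey's theorem, every finite coloring of its pairs of vertices takes at most two values on some copy. So Maker wins $\MB(S_{\aleph_0})$ by Corollary~\ref{cor:ramsey}, and Theorem~\ref{thm:GH} applies.
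\end{proof}

\section{Additional results}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
Suppose that the condition fails for $S$ and $\chi$. For each of the countably many embeddings $\iota$ of the substructure on $S$ into $M$, choose an automorphism $\alpha_\iota$ such that $\alpha_\iota\circ\iota$ is the identity on $S$. If $e\colon M\to M$ is an embedding and $\iota=e|_S$, then $\alpha_\iota\circ e$ fixes $S$ pointwise. Hence $e(V)$ is not thin for $\chi\circ\alpha_\iota$. So the copies of $M$ form a small family, and Breaker wins by Lemma~\ref{lem:breaker}.

Suppose now that the condition holds. By homogeneity, an embedding that fixes a finite set $S$ pointwise maps each orbit of the pointwise stabilizer of $S$ into itself. There are thus only finitely many such orbits, since otherwise numbering them would violate the condition. By induction on $n$, the automorphism group has finitely many orbits on $n$-tuples. So $M$ is $\omega$-categorical, and inflatable by Lemma~\ref{lem:inflate}.

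It remains to verify Theorem~\ref{thm:structures}(iv). Write $V=\{v_1,v_2,\dots\}$ and let $\chi_1,\chi_2,\dots$ be given. Let $e_0$ be the identity. Given $e_{j-1}$, choose an embedding $h_j$ that fixes $v_1,\dots,v_j$ and whose image is thin for $\chi_j\circ e_{j-1}$. Put $e_j=e_{j-1}\circ h_j$. The maps $e_j$ stabilize at every vertex, and their limit is an embedding $e$ with $e(V)\subseteq e_j(V)$ for all $j$. Thus $e(V)$ is thin for every $\chi_j$.
\end{proof}

\begin{remark}
By the theorem of Lachlan and Woodrow \cite{LW}, a countably infinite homogeneous graph $G$ is, up to complementation, the Rado graph, a Henson graph, or a disjoint union of cliques of equal size. Corollary~\ref{cor:ramsey} covers the first two cases, while \cite{BEG} and \cite[Theorem 1.1]{BGO} cover the third. So Maker wins $\MB(G)$ unless $G$ or its complement is a disjoint union of copies of $K_n$ with $2\le n<\aleph_0$.
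\end{remark}

For homogeneous graphs, algebraicity is thus the only obstacle. This changes for patterns with more colors. The coloring below is in the spirit of Sauer's work on vertex partitions \cite{SauerVertex}.

\begin{proposition}\label{prop:example}
There is a homogeneous structure without algebraicity, consisting of three graphs $G_1,G_2,G_3$, such that Breaker wins $\MBpat(G_1,G_2,G_3)$.
\end{proposition}

\begin{proof}
We consider structures in which each pair is red, blue, green or uncolored. For $n\ge5$, let $A_n$ have $n$ vertices, with a red Hamilton cycle and all other pairs blue. No $A_n$ embeds into another. Let $J_n$ consist of two copies of $A_n$ with all pairs between them green. No $J_n$ has an uncolored pair, so the finite structures containing no $J_n$ form a free amalgamation class. Its limit $M$ is homogeneous and without algebraicity.

List all copies in $M$ of all the $A_n$ as $T_1,T_2,\dots$. For a vertex $y$, let $j(y)$ be the least $j$ such that all pairs between $y$ and $T_j$ are green, where $y\notin T_j$. Put $\chi(y)=|T_{j(y)}|-4$, or $\chi(y)=1$ if there is no such $j$. By Lemma~\ref{lem:breaker}, it suffices to show that $\chi$ takes every value on every copy $M'$ of $M$.

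Fix $n\ge5$ and a copy $T_\ell$ of $A_n$ in $M'$. Let $D$ be the disjoint union of one vertex and of copies of those $T_j$ with $j<\ell$ and $|T_j|\ne n$, with all pairs between the parts uncolored. Put $D_1=D$, and obtain $D_{i+1}$ from $D$ by substituting a block $D_i$ for each vertex. Then $D_i$ has no green pair, and two further properties follow by induction.

First, every $i$-coloring of the vertices of $D_i$ has a monochromatic copy of $D$, because either some block misses the last color or every block contains it. Second, $D_i$ contains no $A_n$. Indeed, in a cycle of length $n\ge5$, every set of between $2$ and $n-1$ vertices contains both a neighbor and a nonneighbor of some vertex outside it. So a copy of $A_n$ would lie inside one block or meet every block at most once.

Joining $T_\ell$ to $D_\ell$ completely in green therefore creates no $J_m$. By the extension property, $M'$ contains a copy of $D_\ell$ that is completely joined to $T_\ell$ in green. On this copy we have $j(y)\le\ell$, so $j(y)$ has a constant value $j$ on some copy of $D$ inside it. If $|T_j|\neq n$, this copy of $D$ contains a copy of $T_j$, which together with $T_j$ forms a forbidden structure. Hence $|T_j|=n$, and $\chi$ takes the value $n-4$ on $M'$.
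\end{proof}

Finally, Theorem~\ref{thm:main} determines how dense a set of colors Maker can obtain in the setting of \cite{BEG}.

\begin{corollary}
Let all classes of $\pi\colon V\to\N$ be infinite. For every $\varepsilon>0$, Maker can claim a clique whose set of colors has upper density at least $1-\varepsilon$. Breaker can ensure that the set of colors of each of her cliques has upper density less than $1$ and lower density $0$.
\end{corollary}

\begin{proof}
Let $\chi_1,\chi_2,\ldots\colon\N\to\N$ be given. Let $\mu(S)$ be the limit of $|S\cap[n]|/n$ along a fixed nonprincipal ultrafilter, so $\mu$ is a finitely additive probability measure. Put $n_0=0$. At step $j$, choose a color $i_j\notin\chi_j([n_{j-1}])$ whose class $S_j=\chi_j^{-1}(i_j)$ satisfies $\mu(S_j)<\varepsilon2^{-j}$. Then choose $n_j>n_{j-1}$ such that $S_1\cup\dots\cup S_j$ has fewer than $\varepsilon n_j$ elements in $[n_j]$. The set $\N\setminus\bigcup_jS_j$ is thin for every $\chi_j$ and has more than $(1-\varepsilon)n_j$ elements in each $[n_j]$. So the sets of upper density at least $1-\varepsilon$ form a large family.

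For Breaker, two maps suffice. Let $\chi(n)$ be one plus the exponent of $2$ in $n$. Its classes have positive density, so no set of upper density $1$ is thin for it. Let $\chi'$ be constant on each interval $[n!,(n+1)!)$ and take each value on infinitely many of these intervals. Its classes have upper density $1$, so no set of positive lower density is thin for it.
\end{proof}

\section{Open problems}

The unions of growing finite stars and cliques treated in \cite{BGO} are not inflatable, and Maker wins on them. It is therefore natural to ask how far the dichotomy of Theorem~\ref{thm:structures} extends when $N=M$.

\begin{problem}
Let $M$ be a graph, or an $\omega$-categorical structure that may have algebraicity. If Breaker has no winning pairing in $\MB(M)$, must Maker have a winning strategy?
\end{problem}

A positive answer for graphs would give a criterion, for $k=1$, in the cases of \cite[Problem 7.4]{BGO} that Theorem~\ref{thm:GH} leaves open.

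In the proof of Theorem~\ref{thm:main}, the candidates forbidden at each step are attached to single colors. On a hypergraph board one expects them to be attached to sets of colors.

\begin{problem}
Let $r\ge3$, and play $\MB(\pi,\F)$ on the $r$-element subsets of $V$, with all color classes infinite. Does Maker win exactly when, for every countable set of $\N$-colorings of the $(r-1)$-element subsets of $C$, some member of $\F$ omits a color of each?
\end{problem}

\end{document}
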